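# A short proof of higher Sobolev regularity for the nonlinear two-well problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Della Porta and Rüland proved that the planar two-well problem with equal determinants has solutions with gradient in $W^{s,p}$ whenever $sp<\theta_0$, for some $\theta_0>0$ independent of the affine boundary datum. We give a short, self-contained proof. We compose the boundary datum with smooth area-preserving maps, and square the accuracy parameter at each step. The proof gives the absolute value $\theta_0=1/128$, and applies without change to Lipschitz domains and non-affine data.

## 1. Introduction

Fix $\delta>0$ and let
$$
K=SO(2)F_+\cup SO(2)F_-,\qquad F_\pm=\begin{pmatrix}1&\pm\delta\\0&1\end{pmatrix}.
$$
The quasiconvex hull $K^{qc}$ consists of the matrices $F$ with $f(F)\le\sup_K f$ for every quasiconvex $f$. Its interior $\operatorname{int}K^{qc}$ is taken relative to $\{\det F=1\}$. If $\nabla u\in K$ a.e., then $\chi^1$ and $\chi^2=1-\chi^1$ denote the indicator functions of the phases $\{\nabla u\in SO(2)F_+\}$ and $\{\nabla u\in SO(2)F_-\}$.

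### Previous results

Ball and James [1] computed $K^{qc}$. Müller and Šverák [9] constructed Lipschitz solutions of $\nabla u\in K$ with boundary values $Mx$, for every $M\in\operatorname{int}K^{qc}$. In contrast, Dolzmann and Müller [8] showed that solutions with $\nabla u\in BV$ are locally simple laminates. Rüland, Zillinger and Zwicknagl [11, 12] developed a quantitative convex integration scheme giving fractional Sobolev regularity for several other inclusions. Building on it, Della Porta and Rüland proved the following result.

**Theorem A** ([7, Theorem 1]). *Let $\Omega\subset\mathbb R^2$ be open and connected and, up to a null set, the union of finitely many disjoint open triangles $T\subset\Omega$. There is $\theta_0>0$ with the following property. For all $s\in(0,1)$ and $p\in(1,\infty)$ with $sp<\theta_0$, and all $M\in\operatorname{int}K^{qc}$, there is $u\in W^{1,\infty}(\Omega;\mathbb R^2)\cap W^{1+s,p}(\Omega;\mathbb R^2)$ such that*
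$$
\nabla u\in K\ \text{ a.e. in }\Omega,\qquad u=Mx\ \text{ on }\partial\Omega,\qquad \chi^1,\chi^2\in W^{s,p}(\Omega).
$$

To my knowledge this is the best regularity result for the problem, and the proof in [7] is the only one in the literature.

### What is new

We give a much shorter proof of a somewhat stronger statement. Put $\rho_1=1$, $\rho_2=\sqrt{1+\delta^2}$ and
$$
U=\{F\in\mathbb R^{2\times2}:\ \det F=1,\ |Fe_1|<\rho_1,\ |Fe_2|<\rho_2\}.
$$
We consider bounded open sets $\Omega\subset\mathbb R^2$ such that
$$
|\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\le r\}|\le C_\Omega\, r\qquad\text{for all }r>0. \tag{1}
$$
Bounded Lipschitz domains have this property.

**Theorem 1.** *Let $\Omega$ be a bounded open set satisfying (1). Let $u_0\in C^2(\mathbb R^2;\mathbb R^2)$ have bounded first and second derivatives, with $\nabla u_0\in U$ on $\overline\Omega$. Then there is a Lipschitz map $u:\mathbb R^2\to\mathbb R^2$ such that $u=u_0$ on $\mathbb R^2\setminus\Omega$, $\nabla u\in K$ a.e. in $\Omega$, and*
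$$
\nabla u,\ \chi^1,\ \chi^2\in W^{s,p}(\Omega)\qquad\text{for all } s\in(0,1),\ p\in[1,\infty)\text{ with } sp<\tfrac1{128}.
$$

Section 2 checks that this contains Theorem A. The threshold is now explicit and independent of $\delta$; I have not tried to optimise it. The possibility of treating more general domains was already remarked in [7].

The proof in [7] uses:

- special coordinates on $K^{qc}$, with splitting lemmas that have Lipschitz dependence;
- a dyadic in-approximation, with a separate treatment of the initial steps;
- a quantitative, "self-improving" version of Conti's piecewise affine construction [3];
- covering lemmas for triangles with perimeter bounds;
- $L^1$ and $BV$ estimates along an algorithm whose depth varies from point to point;
- an interpolation inequality of Cohen, Dahmen, Daubechies and DeVore [2].

None of these is needed here. Our tools are the chain rule, elementary facts about flows of smooth vector fields, and one integration by parts.

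The reason is that in [7] each step gains a constant factor in accuracy, so it may cost only a constant factor in complexity. Most of the work there goes into this uniformity. We instead pass from accuracy $\varepsilon$ to accuracy $\varepsilon^2$, on the whole domain at once. Any cost polynomial in $1/\varepsilon$ is then affordable, and crude estimates suffice.

The individual devices have known sources. Cutting off a laminate by the flow of a divergence-free field comes from [9], where it is followed by a piecewise affine approximation. Composing maps in order to avoid such an approximation is an idea of Conti and Dolzmann [4] in relaxation theory. Iterating on smooth strict subsolutions goes back to Nash [10], and doubly exponential parameters are standard in such schemes, as in [6]. The passage from controlled uniform convergence to strong convergence of gradients is a quantitative form of an argument in [5, 9].

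**Notation.** We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, with $C$ depending only on $\delta$ and $\Omega$. "Small $\varepsilon$" means $0<\varepsilon\le\varepsilon_*$, where $\varepsilon_*\le 1/10$ depends only on $\delta$ and $\Omega$. The matrix with columns $a,b$ is $(a\,|\,b)$.

## 2. Two observations

**The wells.** We have
$$
K=\{F:\ \det F=1,\ |Fe_1|=\rho_1,\ |Fe_2|=\rho_2\}. \tag{2}
$$
The inclusion $\subset$ is clear. Conversely, if $F=(a\,|\,b)$ belongs to the right-hand side, then $(a\cdot b)^2=|a|^2|b|^2-(\det F)^2=\delta^2$. Hence $F^TF=F_\pm^TF_\pm$, according to the sign of $a\cdot b$, and so $F\in SO(2)F_\pm$. This also shows that if $\nabla u\in K$ a.e., then
$$
\chi^1=\frac12+\frac{\partial_1u\cdot\partial_2u}{2\delta}. \tag{3}
$$

**Theorem 1 implies Theorem A.** The functions $\pm\det F$ and $|Fe_i|$ are quasiconvex. So every $M\in K^{qc}$ satisfies $\det M=1$ and $|Me_i|\le\rho_i$. If $|Me_i|=\rho_i$ for some $i$, then $M\operatorname{diag}(t,1/t)\notin K^{qc}$ for suitable $t$ arbitrarily close to $1$. Thus $\operatorname{int}K^{qc}\subset U$, and we may take $u_0(x)=Mx$.

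The domains in Theorem A are bounded. They satisfy (1), because a point of a triangle $T\subset\Omega$ within distance $r$ of $\partial\Omega$ is within distance $r$ of $\partial T$.

## 3. A localised shear

Let $L=2\rho_2^2$ and $E=\begin{pmatrix}0&0\\1&0\end{pmatrix}$. Note that $E^2=0$ and
$$
(a\,|\,b)(\mathrm{Id}+\lambda E)=(a+\lambda b\,|\,b).
$$

**Lemma 2.** *Let $I=[\lambda_-,\lambda_+]\subset[-L,L]$ contain $0$, let $\varepsilon$ be small, and let $R=(-\varepsilon^3,\varepsilon^3)\times(-1,1)$. There are a smooth diffeomorphism $\Phi$ of $\mathbb R^2$, equal to the identity outside a compact subset of $R$, and a continuous function $\tau:R\to I$, such that on $R$*
$$
\det\nabla\Phi=1,\qquad \nabla\Phi=\mathrm{Id}+\tau E+O(\varepsilon^2),\qquad|\nabla^2\Phi|\lesssim\varepsilon^{-4}.
$$
*Moreover, $\tau\in\{\lambda_-,\lambda_+\}$ outside a subset of $R$ of measure $O(\varepsilon|R|)$.*

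*Proof.* **The profile.** Consider the even step function equal to $\lambda_+$ for $|r|<c$, to $\lambda_-$ for $c<|r|<1-2\varepsilon$, and to $0$ elsewhere. Since $\lambda_-\le0\le\lambda_+$, we can choose $c\in[0,1-2\varepsilon]$ so that its integral vanishes.

Convolve it with a standard even mollifier of radius $\varepsilon$. The result is an even function $g\in C_c^\infty(-1,1)$ with values in $I$ and $|g'|\lesssim\varepsilon^{-1}$. On $(-1,1)$ we have $g\in\{\lambda_-,\lambda_+\}$ outside a set of length at most $10\varepsilon$. Since $\int g(r)\,dr=\int rg(r)\,dr=0$, we can write $g=G''$ with $G\in C_c^\infty(-1,1)$ and $|G|+|G'|\lesssim1$.

**The vector field.** Choose $\eta\in C_c^\infty(-1,1)$ with $0\le\eta\le1$, $\eta=1$ on $[-1+\varepsilon,1-\varepsilon]$, and $|\eta^{(m)}|\lesssim\varepsilon^{-m}$ for $m\le3$. With $h=\varepsilon^3$, put
$$
X(x)=\bigl(-h^2G(x_1/h)\,\eta'(x_2),\ \ h\,G'(x_1/h)\,\eta(x_2)\bigr).
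$$
This field has compact support in $R$. Omitting arguments, we have
$$
|X|\lesssim\varepsilon^3,\qquad
\nabla X=\begin{pmatrix}-hG'\eta'&-h^2G\eta''\\ g\eta&hG'\eta'\end{pmatrix}=g\eta\,E+O(\varepsilon^2),\qquad
|\nabla^2X|\lesssim\varepsilon^{-4}.
$$
The largest term in $\nabla^2X$ is $h^{-1}g'\eta$. Let $\Phi_t$ be the flow of $X$, and set $\Phi=\Phi_1$. Since $\operatorname{div}X=0$, we have $\det\nabla\Phi=1$.

**Derivatives of the flow.** Fix $x\in R$ and let $t\in[0,1]$. Let $\gamma(t)\in I$ be the value of $g\eta$ at the point $\Phi_t(x)$. The matrix $Y(t)=\nabla\Phi_t(x)$ solves
$$
\dot Y=\nabla X(\Phi_t(x))\,Y=\bigl(\gamma E+O(\varepsilon^2)\bigr)Y,\qquad Y(0)=\mathrm{Id}.
$$
Gronwall's inequality gives $|Y|\lesssim1$. Differentiating the first equality in $x$ shows that $Z(t)=\nabla^2\Phi_t(x)$ satisfies $|\dot Z|\lesssim|Z|+\varepsilon^{-4}$ and $Z(0)=0$. Hence $|\nabla^2\Phi|\lesssim\varepsilon^{-4}$.

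Put $\sigma(t)=\int_0^t\gamma$ and $\tau(x)=\sigma(1)\in I$. Because $E^2=0$,
$$
\frac{d}{dt}\bigl[(\mathrm{Id}-\sigma E)Y\bigr]
=-\gamma EY+(\mathrm{Id}-\sigma E)\bigl(\gamma E+O(\varepsilon^2)\bigr)Y=O(\varepsilon^2).
$$
Integrate over $[0,1]$ and multiply on the left by $\mathrm{Id}+\tau E$. This gives $\nabla\Phi=\mathrm{Id}+\tau E+O(\varepsilon^2)$.

Finally, suppose $|x_2|\le1-2\varepsilon$. Since $|X|\lesssim\varepsilon^3$, the trajectory of $x$ stays in the strip where $\eta=1$. The first component of $X$ vanishes there, so $\tau(x)=g(x_1/h)$. This proves the last assertion. ∎

## 4. Lengthening one column

Call $u\in C^2(\mathbb R^2;\mathbb R^2)$ **$\varepsilon$-admissible** if

- $u=u_0$ outside a compact subset of $\Omega$;
- $|\nabla^2u|\le\varepsilon^{-7}$ on $\mathbb R^2$;
- $\det\nabla u=1$ and $|\partial_iu|\le\rho_i-\varepsilon$ on $\Omega$, for $i=1,2$.

In view of (2), we want to drive to zero the two defects
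$$
D_i(u)=\int_\Omega\bigl(\rho_i-|\partial_iu|\bigr)\,dx,\qquad i=1,2.
$$

**Lemma 3.** *Let $\varepsilon$ be small, let $u$ be $\varepsilon$-admissible, and let $\{i,j\}=\{1,2\}$. There is an $\varepsilon^2$-admissible map $v$ with*
$$
\|v-u\|_\infty\lesssim\varepsilon^9,\qquad D_i(v)\lesssim\varepsilon,\qquad D_j(v)=D_j(u)+O(\varepsilon^2).
$$

*Proof.* We treat $i=1$. For $i=2$, interchange the two coordinates in Lemma 2 and the indices $1,2$ below.

Let $\ell=\varepsilon^9$ and tile the plane by translates of the rectangle $\ell R$. Call a tile *inner* if it is contained in $\Omega$. By (1), the finitely many inner tiles cover $\Omega$ up to a set of measure $O(\ell)$.

Let $P=z+\ell R$ be an inner tile, and write $\nabla u(z)=(a\,|\,b)$. Since $\varepsilon^{-7}\ell=\varepsilon^2$,
$$
\nabla u=(a\,|\,b)+O(\varepsilon^2)\qquad\text{on }P. \tag{4}
$$
From $\det(a\,|\,b)=1$ we get $|b|\ge1/\rho_1$. Therefore
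$$
I=\{\lambda\in\mathbb R:\ |a+\lambda b|\le\rho_1-\varepsilon\}
$$
is a compact interval. It contains $0$, and its elements satisfy $|\lambda|\le2\rho_1/|b|\le L$. At its endpoints, $|a+\lambda b|=\rho_1-\varepsilon$.

Take $\Phi$ and $\tau$ from Lemma 2 for this interval. Then $\Phi(R)=R$, and we define
$$
v(z+\ell y)=u\bigl(z+\ell\,\Phi(y)\bigr),\qquad y\in R.
$$
Do this on every inner tile, and set $v=u$ elsewhere. We have changed $u$ only on a compact subset of each inner tile. So $v$ is $C^2$ and equals $u_0$ outside a compact subset of $\Omega$. Clearly $\|v-u\|_\infty\lesssim\ell$ and $\det\nabla v=1$ on $\Omega$.

On $P$, the chain rule, (4) and Lemma 2 give
$$
\nabla v(z+\ell y)=\bigl(a+\tau(y)b\,\big|\,b\bigr)+O(\varepsilon^2),\qquad
|\nabla^2v|\lesssim\varepsilon^{-7}+\ell^{-1}\varepsilon^{-4}\lesssim\varepsilon^{-13}. \tag{5}
$$
Since $\tau\in I$ and $\varepsilon$ is small, it follows that
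$$
|\partial_mv|\le\rho_m-\varepsilon+O(\varepsilon^2)\le\rho_m-\varepsilon^2\quad(m=1,2),\qquad|\nabla^2v|\le\varepsilon^{-14}.
$$
Outside the inner tiles, $v$ inherits the bounds of $u$. Thus $v$ is $\varepsilon^2$-admissible.

By (4) and (5), $\partial_2v=\partial_2u+O(\varepsilon^2)$, which gives the claim for $D_2$. Wherever $\tau$ is an endpoint of $I$, (5) gives $\rho_1-|\partial_1v|=\varepsilon+O(\varepsilon^2)$. The rest of $\Omega$ has measure $O(\varepsilon)$. Hence $D_1(v)\lesssim\varepsilon$. ∎

## 5. Proof of Theorem 1

**Iteration.** Since $\overline\Omega$ is compact, $u_0$ is $\varepsilon_0$-admissible for some small $\varepsilon_0$. Put $\varepsilon_{k+1}=\varepsilon_k^2$. Apply Lemma 3 repeatedly, alternating between $i=1$ and $i=2$. We obtain $\varepsilon_k$-admissible maps $u_k$ with
$$
\|u_{k+1}-u_k\|_\infty\lesssim\varepsilon_k^9 .
$$
For $k\ge2$, each column was treated in one of the two steps leading from $u_{k-2}$ to $u_k$. Hence
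$$
D_1(u_k)+D_2(u_k)\lesssim\varepsilon_{k-2}=\varepsilon_k^{1/4}\qquad(k\ge2). \tag{6}
$$
The maps $u_k$ are uniformly Lipschitz. They converge uniformly to a Lipschitz map $u$, and $u=u_0$ on $\mathbb R^2\setminus\Omega$.

**Convergence of the gradients.** Let $k\ge2$. The difference $w=u_{k+1}-u_k$ has compact support in $\Omega$. Expanding $|\nabla u_k+\nabla w|^2$ and integrating by parts gives
$$
\int_\Omega|\nabla w|^2=\int_\Omega\bigl(|\nabla u_{k+1}|^2-|\nabla u_k|^2\bigr)+2\int_\Omega\Delta u_k\cdot w .
$$
On $\Omega$ we have
$$
|\partial_iu_{k+1}|^2-|\partial_iu_k|^2\le\rho_i^2-|\partial_iu_k|^2\le2\rho_i\bigl(\rho_i-|\partial_iu_k|\bigr).
$$
So, by (6),
$$
\int_\Omega|\nabla w|^2\lesssim D_1(u_k)+D_2(u_k)+\varepsilon_k^{-7}\varepsilon_k^{9}\lesssim\varepsilon_k^{1/4}.
$$
Take square roots and sum, using $\varepsilon_{k+1}\le\varepsilon_k/2$. We obtain
$$
\|\nabla u-\nabla u_k\|_{L^2(\mathbb R^2)}\lesssim\varepsilon_k^{1/8}\qquad(k\ge2). \tag{7}
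$$
In particular $\det\nabla u=1$ and $|\partial_iu|\le\rho_i$ a.e. in $\Omega$, and $D_1(u)=D_2(u)=0$ by (6). Thus $|\partial_iu|=\rho_i$ a.e. in $\Omega$, and (2) shows that $\nabla u\in K$ a.e. in $\Omega$.

**Regularity.** Let $y\in\mathbb R^2$ with $0<|y|\le\varepsilon_2^8$. Choose $k\ge2$ such that
$$
\varepsilon_k^{16}=\varepsilon_{k+1}^8<|y|\le\varepsilon_k^8 .
$$
By (7) and the bound $|\nabla^2u_k|\le\varepsilon_k^{-7}$,
$$
\|\nabla u(\cdot+y)-\nabla u\|_{L^2(\Omega)}
\lesssim\varepsilon_k^{1/8}+\varepsilon_k^{-7}|y|
\lesssim\varepsilon_k^{1/8}\le|y|^{1/128}.
$$
From now on, constants $C$ may also depend on $u_0$, $\varepsilon_0$, $s$ and $p$. Since $\nabla u$ and $\Omega$ are bounded, for every $p\ge1$ we get
$$
\int_\Omega|\nabla u(x+y)-\nabla u(x)|^p\,dx\le C\int_\Omega|\nabla u(x+y)-\nabla u(x)|\,dx\le C|y|^{1/128}.
$$
Consequently
$$
\int_\Omega\int_\Omega\frac{|\nabla u(x')-\nabla u(x)|^p}{|x'-x|^{2+sp}}\,dx\,dx'
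\le C+C\int_{|y|\le\varepsilon_2^8}|y|^{\frac1{128}-sp-2}\,dy .
$$
The right-hand side is finite when $sp<1/128$, so $\nabla u\in W^{s,p}(\Omega)$. By (3), $\chi^1$ and $\chi^2$ are Lipschitz functions of $\nabla u\in K$, so they also belong to $W^{s,p}(\Omega)$. ∎
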